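\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger operators and H\"older spaces of any order]{Regularity of Schr\"odinger operators in H\"older spaces of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\Delta+V$ in $\R^n$, $n\geq3$, where $V\geq0$ satisfies a reverse H\"older inequality of order $q\geq n/2$. We give a pointwise description of the H\"older spaces defined by $\cL$-harmonic extensions, for every order $\alpha>0$ and with no smoothness assumption on $V$. Regularity estimates for fractional powers of $\cL$ and for multipliers of Laplace transform type follow in the whole range of exponents. For each $\alpha>0$ we also find a necessary and sufficient condition on $V$ for these results to hold in the spaces defined by ordinary differences.
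\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function can be measured in two ways. One can compare the function with polynomials on small balls. One can also extend it to a half space as the solution of an equation, and look at the growth of the derivatives of the extension near the boundary. For the Laplacian both measurements agree. If $f$ is bounded, $0<\theta<1$ and $j>k\geq0$ are integers, then $f\in C^{k,\theta}$ exactly when
$$\norm{t^j\partial_t^je^{-t\sqrt{-\Delta}}f}_{L^\infty(\R^n)}\leq Ct^{k+\theta},\qquad t>0,$$
see \cite{Stein}. Estimates for fractional powers are easy to prove in terms of the extension, and the equivalence turns them into statements about pointwise regularity.

We study this equivalence for the Schr\"odinger operator $\cL=-\Delta+V$ in $\R^n$, $n\geq3$. Our only assumption is that $V\geq0$ is not identically zero and belongs to the class $RH_q$ for some $n/2\leq q<\infty$. This means that, for all balls $B$,
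$$\Big(\frac1{|B|}\int_BV^q\Big)^{1/q}\leq\frac C{|B|}\int_BV.$$
Let $\cT_t=e^{-t\cL}$ and $\cP_t=e^{-t\sqrt{\cL}}$. The natural length scale is the critical radius of Z. Shen \cite{Shen},
$$\rho(x)=\sup\Big\{r>0:r^{2-n}\int_{B(x,r)}V\leq1\Big\}.$$
For $\alpha>0$ put $[f]_{M^\alpha}=\sup\rho^{-\alpha}|f|$. We denote by $\Lambda^\alpha_\rho$ the space of continuous functions with
$$\norm f_{\Lambda_\rho^\alpha}=[f]_{M^\alpha}+\sup_{h\neq0}|h|^{-\alpha}\norm{\Delta_h^{[\alpha]+1}f}_{L^\infty(\R^n)}<\infty,\qquad\Delta_hf=f(\cdot+h)-f.$$

For $0<\alpha<1$ these spaces go back to B. Bongioanni, E. Harboure and O. Salinas \cite{BHS}. When $q>n$ and $0<\alpha<1$, T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang \cite{MSTZ} characterized them by the growth of $\partial_t^\beta\cP_tf$ and by Carleson measures, and deduced regularity estimates for $\cL^{\pm\sigma/2}$; see also \cite{MSTZ2}. They left open the problem of describing pointwise the spaces of order $\alpha>1$ when $V$ is not smooth. The widest range known to us is due to M. De Le\'on-Contreras and J. L. Torrea \cite{DT}, who characterized $\Lambda_\rho^\alpha$ by semigroups for $0<\alpha\leq2-n/q$. Littlewood--Paley and Carleson measure characterizations for $\alpha<2-n/q$ were added by Q. Hong, Y. Xu and G. Hu \cite{HXH}.

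We shall see that $2-n/q$ cannot be improved for the spaces $\Lambda_\rho^\alpha$. To go further, the polynomials have to be adapted to $\cL$. Fix an integer $K\geq0$, as large as we wish, and a sufficiently small $\varepsilon=\varepsilon(K,V)\in(0,1/4]$. For a polynomial $P$ let
\begin{equation}\label{S}
SP(x)=\int_{\R^n}\cT_{\ell(z)^2}(x,z)P(z)\,dz,\qquad\ell(z)=\varepsilon\inf_{y\in\R^n}\big(\rho(y)+|z-y|\big),
\end{equation}
where $\cT_t(x,z)$ is the heat kernel of $\cL$. Let $\PP_k$ be the space of polynomials of degree at most $k\leq K$. We call the elements of $\Pi_k=S\PP_k$ the \emph{$\cL$-polynomials} of degree at most $k$.

\begin{defn}[H\"older spaces of any order for $\cL$]\label{def}
Let $0<\alpha<K+1$. The space $\Lambda_\cL^\alpha$ consists of the continuous functions $f$ on $\R^n$ such that
$$\norm f_{\Lambda^\alpha_\cL}=[f]_{M^\alpha}+\sup_{x\in\R^n,\,r>0}\ r^{-\alpha}\inf_{p\in\Pi_{[\alpha]}}\ \sup_{B(x,r)}|f-p|<\infty.$$
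\end{defn}

By Whitney's inequality \cite{Brudnyi}, the same definition with $\PP_{[\alpha]}$ in place of $\Pi_{[\alpha]}$ gives $\Lambda_\rho^\alpha$, with an equivalent norm. So we have only replaced one finite dimensional space by another. Theorem \ref{Thm:Char} will show that $\Lambda_\cL^\alpha$ does not depend on $K$ or $\varepsilon$, and we always take $K$ larger than the exponents involved.

Our first main result concerns operators. Their definitions are recalled in Section \ref{Sec:Op}.

\begin{thm}\label{Thm:Op}
Let $\alpha>0$ and $\sigma>0$.
\begin{enumerate}[(a)]
\item $\cL^{-\sigma/2}$ is bounded from $\Lambda_\cL^\alpha$ into $\Lambda_\cL^{\alpha+\sigma}$.
\item If $\sigma<\alpha$, then $\cL^{\sigma/2}$ is bounded from $\Lambda_\cL^\alpha$ into $\Lambda_\cL^{\alpha-\sigma}$. Hence the map in (a) is an isomorphism.
\item If $m(\lambda)=\lambda^{1/2}\int_0^\infty e^{-s\lambda^{1/2}}a(s)\,ds$ with $a\in L^\infty(0,\infty)$, then $m(\cL)$ is bounded on $\Lambda_\cL^\alpha$, with norm at most $C\norm a_{L^\infty}$.
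\end{enumerate}
\end{thm}

It is a consequence of the second main result. We write $\cP_t^\beta=\cL^{\beta/2}\cP_t$ for $\beta\geq0$. The fractional derivative used in \cite{MSTZ} is $\partial_t^\beta\cP_t=e^{i\pi\beta}\cP_t^\beta$. Let $\cF$ be the class of functions $f$ such that $f(x)(1+|x|)^{-M}$ is integrable for some $M$.

\begin{thm}\label{Thm:Char}
Let $\alpha>0$ and $f\in\cF$. Fix $\beta>\alpha$ and an integer $j>\alpha/2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ agrees almost everywhere with a function in $\Lambda_\cL^\alpha$.
\item $\norm{t^\beta\partial_t^\beta\cP_tf}_{L^\infty(\R^n)}\leq c_1t^\alpha$ for all $t>0$.
\item For every ball $B=B(x_0,r)$,
$$\Big(\frac1{|B|}\int_0^r\!\!\int_B|t^\beta\partial_t^\beta\cP_tf(x)|^2\,\frac{dx\,dt}t\Big)^{1/2}\leq c_2|B|^{\alpha/n}.$$
\item $\norm{t^j\partial_t^j\cT_tf}_{L^\infty(\R^n)}\leq c_3t^{\alpha/2}$ for all $t>0$.
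\end{enumerate}
The best constants $c_1,c_2,c_3$ are comparable to $\norm f_{\Lambda_\cL^\alpha}$.
\end{thm}

A function in $\Lambda^\alpha_\cL$ need not be differentiable, however large $\alpha$ is. Nevertheless, for noninteger $\alpha$ the space has the form of a classical $C^{k,\theta}$ space. It is enough to multiply by a fixed matrix between one differentiation and the next.

\begin{thm}[The spaces $C^{k,\theta}_\cL$]\label{Thm:Der}
There are locally H\"older continuous functions $A_j$, $0\leq j\leq K$, from $\R^n$ to the invertible linear maps of $(\mathbb C^n)^{\otimes j}$, with $\norm{A_j^{\pm1}}\leq3$, that have the following property. Put
$$D_0f=A_0f,\qquad D_jf=A_j\nabla D_{j-1}f.$$
Let $0\leq k\leq K$ and $0<\theta<1$. Then $f\in\Lambda_\cL^{k+\theta}$ if and only if $D_0f,\dots,D_{k-1}f$ are of class $C^1$ and
$$[f]_{M^{k+\theta}}+\sup_{x\neq z}\frac{|D_kf(x)-D_kf(z)|}{|x-z|^\theta}<\infty.$$
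This quantity is comparable to $\norm f_{\Lambda_\cL^{k+\theta}}$.
\end{thm}

Theorems \ref{Thm:Char} and \ref{Thm:Der} solve the problem raised in \cite{MSTZ}. The value $\theta=1$ must be excluded, already for $k=0$ and constant $V$, by \cite[Theorem 1.4]{MSTZ}. For integer $\alpha$ the pointwise description is Definition \ref{def}.

It remains to decide when ordinary differences suffice. Let $\cC^s=B^s_{\infty,\infty}(\R^n)$, $s\in\R$, be the H\"older--Zygmund scale, and let $V_x(y)=\rho(x)^2V(x+\rho(x)y)$. Consider the condition
\begin{equation}\tag{$V_\alpha$}
\sup_{x\in\R^n}\norm{\phi V_x}_{\cC^{\alpha-2}}<\infty\quad\hbox{for every }\phi\in C_c^\infty(\R^n).
\end{equation}
For $0<\alpha<2$ it says that
\begin{equation}\label{Morrey}
r^{2-n}\int_{B(x,r)}V\leq C\big(r/\rho(x)\big)^\alpha,\qquad x\in\R^n,\ 0<r\leq\rho(x).
\end{equation}
For $\alpha>2$ it says that $V\leq C\rho^{-2}$ and $|\Delta_h^{[\alpha]-1}V(x)|\leq C\rho(x)^{-\alpha}|h|^{\alpha-2}$ for $|h|\leq\rho(x)$.

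\begin{thm}[Ordinary differences]\label{Thm:Sharp}
Let $0<\sigma<\alpha$. The following are equivalent:
\begin{enumerate}[(1)]
\item $V$ satisfies $(V_\alpha)$.
\item $\Lambda_\cL^\alpha=\Lambda_\rho^\alpha$, with equivalent norms.
\item One of these two spaces is continuously embedded in the other.
\item $\cL^{-\sigma/2}$ is bounded from $\Lambda_\rho^{\alpha-\sigma}$ into $\Lambda_\rho^\alpha$.
\item $\cL^{\sigma/2}$ is defined on $\Lambda_\rho^\alpha$ and bounded from it into $\Lambda_\rho^{\alpha-\sigma}$.
\item The multipliers of Theorem \ref{Thm:Op}(c) are bounded on $\Lambda_\rho^\alpha$, with norm at most $C\norm a_{L^\infty}$.
\end{enumerate}
\end{thm}

Let us make some comments. By Lemma \ref{Lem:rho} below, $(V_\alpha)$ holds for $\alpha\leq2-n/q$. So Theorems 1.2 and 1.3 of \cite{MSTZ} and the characterization in \cite{DT} are particular cases of our results. If $\alpha>2-n/q$, take $V=|x|^{-b}$ with $\max\{0,2-\alpha\}<b<n/q$. This potential is in $RH_q$, and \eqref{Morrey} fails at the origin for every exponent above $2-b$. Thus $(V_\alpha)$ fails, and \emph{the exponent $2-n/q$ is optimal in $RH_q$ for each of (2)--(6)}. In the other direction, every nonnegative polynomial satisfies $(V_\alpha)$ for all $\alpha$, because $V_x$ has fixed degree and its integral over the unit ball is at most $1$. For $V=|x|^2$, spaces of higher order were studied in \cite{ST}. Below $q=n/2$ the setting itself breaks down: for small $c$ the potential $c|x|^{-2}$ is in $RH_q$ for all $q<n/2$, and has $\rho\equiv\infty$.

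Several earlier works are close to ours. On the real line, and with no reverse H\"older assumption, A. Hejna-{\L}y\.zwa \cite{Hejna} showed that for $1<\alpha<2$ condition \eqref{Morrey} is necessary and sufficient for the heat semigroup characterization of $\Lambda_\rho^\alpha$. Like her, we test the embedding on cutoff functions. The mapping properties of Theorem \ref{Thm:Op} are proved in \cite{DT} for spaces \emph{defined} by the heat semigroup, and Section \ref{Sec:Op} follows the argument of \cite{MSTZ}. What is new here is the pointwise description of the spaces. J. Dziuba\'nski and J. Zienkiewicz \cite{DZ2} modified the atoms of $H^p_\cL$ in order to reach all $p>n/(n+1)$, which corresponds by duality to $\alpha<1$. Our local expansions use the method of L. Bers \cite{Bers} and of L. Caffarelli and A. Friedman \cite{CF}; see \cite{KT} for singular potentials. Corrected polynomials are familiar in homogenization \cite{AL}, and the $D_j$ are analogues of the quasi-derivatives of Sturm--Liouville theory \cite{SS}.

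In Section \ref{Sec:Op} we deduce Theorem \ref{Thm:Op} from Theorem \ref{Thm:Char}. Section \ref{Sec:Ker} contains the kernel estimates. Section \ref{Sec:Pol} is the core of the paper: it establishes Taylor's formula with $\cL$-polynomials. Theorems \ref{Thm:Char}, \ref{Thm:Der} and \ref{Thm:Sharp} are proved in Section \ref{Sec:Proofs}.

By Gehring's lemma \cite{Gehring} we may assume that $q>n/2$. We fix $0<\delta<\min\{1,2-n/q\}$. Constants $c,C$ may depend on $V$, $K$ and the exponents. We write $B_r=B(0,r)$ and $\norm g_r=\sup_{B_r}|g|$. The homogeneous polynomials of degree $d$ form the space $\HH_d$, and $P_{(d)}$ is the part of degree $d$ of $P$. For $P\in\PP_k$ we often use that
\begin{equation}\label{poly}
\norm P_r\sim\sum_{d\leq k}r^d\norm{P_{(d)}}_1,\qquad\norm P_{r'}\leq C(r'/r)^k\norm P_r\quad(r\leq r').
\end{equation}
For locally bounded $g$, the expression $\cL g=-\Delta g+Vg$ is understood as a distribution. If $\cL g$ is also locally bounded, then $\Delta g\in L^q_\loc$, and we take the continuous representative of $g$.

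\section{Regularity of the powers and multipliers of $\cL$}\label{Sec:Op}

Here we prove Theorem \ref{Thm:Op}, taking Theorem \ref{Thm:Char} for granted. The following lemma depends only on Section \ref{Sec:Ker}.

\begin{lem}\label{Lem:size}
Let $\alpha,N>0$ and $\gamma\geq\beta\geq0$.
\begin{enumerate}[(i)]
\item If $|f|\leq\rho^\alpha$, then $f\in\cF$ and $|\cP_t^\beta f(x)|\leq Ct^{-\beta}\rho(x)^\alpha(1+t/\rho(x))^{-N}$.
\item If $f\in\cF$ and $|\cP_t^\beta f|\leq t^{\alpha-\beta}$ for all $t>0$, then $|\cP_t^\gamma f(x)|\leq Ct^{\alpha-\gamma}(1+t/\rho(x))^{-N}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rho} we have $\rho(y)\leq C\rho(x)(1+|x-y|/\rho(x))$, so (i) follows from \eqref{L1}. For (ii), apply \eqref{L1} to $\cP_t^\gamma f=\cP_{t/2}^{\gamma-\beta}\cP_{t/2}^\beta f$.
\end{proof}

For continuous $f$ with $[f]_{M^\alpha}<\infty$ for some $\alpha>0$, define
$$\cL^{-\sigma/2}f=\frac1{\Gamma(\sigma)}\int_0^\infty\cP_sf\,s^{\sigma-1}\,ds.$$
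By Lemma \ref{Lem:size}(i) the integral converges absolutely and locally uniformly, and $[\cL^{-\sigma/2}f]_{M^{\alpha+\sigma}}\leq C[f]_{M^\alpha}$. Fubini's theorem and \eqref{ident} give
\begin{equation}\label{shift}
\cP_t^{\beta+\sigma}\cL^{-\sigma/2}f=\cP_t^\beta f,\qquad\beta\geq0.
\end{equation}
Taking $\beta=0$ and $t\to0$ (Lemma \ref{Lem:repr}) we see that $\cL^{-\sigma/2}$ is injective. The operator $\cL^{\sigma/2}$ is its inverse. Finally, $m(\cL)f=\int_0^\infty\cP_s^1f\,a(s)\,ds$.

\begin{proof}[Proof of Theorem \ref{Thm:Op}]
Let $\norm f_{\Lambda_\cL^\alpha}=1$ and $\gamma=\alpha+2$. Part (a) follows from \eqref{shift} with $\beta=\gamma$ and Theorem \ref{Thm:Char}.

By Theorem \ref{Thm:Char} and Lemma \ref{Lem:size}(ii),
\begin{equation}\label{decay}
|\cP_s^\gamma f(x)|\leq Cs^{\alpha-\gamma}(1+s/\rho(x))^{-N}.
\end{equation}
For (b) put
$$v=\frac1{\Gamma(\gamma-\sigma)}\int_0^\infty\cP_s^\gamma f\,s^{\gamma-\sigma-1}\,ds.$$
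By \eqref{decay}, $v$ is continuous and $|v|\leq C\rho^{\alpha-\sigma}$. By \eqref{ident}, $\cP_t^\beta v=\cP_t^{\beta+\sigma}f$ for all $\beta\geq0$. So Theorem \ref{Thm:Char} gives $\norm v_{\Lambda_\cL^{\alpha-\sigma}}\leq C$. Moreover,
$$\cP_t\cL^{-\sigma/2}v=\frac1{\Gamma(\sigma)}\int_0^\infty\cP_{t+s}^\sigma f\,s^{\sigma-1}\,ds=\cP_tf,$$
and therefore $v=\cL^{\sigma/2}f$.

For (c), the last identity in \eqref{ident} and \eqref{decay} show that
$$\int_0^\infty|\cP_s^1f|\,ds\leq C\int_0^\infty|\cP_u^\gamma f|\,u^{\gamma-1}\,du\leq C\rho^\alpha.$$
Hence $m(\cL)f$ is a continuous function in $\cF$. Also
$$|\cP_t^{\gamma-1}m(\cL)f|\leq\norm a_{L^\infty}\int_0^\infty|\cP_{t+s}^\gamma f|\,ds\leq C\norm a_{L^\infty}t^{\alpha-(\gamma-1)},$$
and Theorem \ref{Thm:Char} applies with $\beta=\gamma-1$.
\end{proof}

\section{Kernel estimates}\label{Sec:Ker}

We first recall three known results. All the kernels in them are continuous and symmetric.

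\begin{lem}[See {\cite[Lemmas 1.2 and 1.4]{Shen}}]\label{Lem:rho}
We have $0<\rho<\infty$, and \eqref{Morrey} holds with $\alpha=2-n/q$. There is $k_0\geq1$ such that
\begin{equation}\label{rho}
c\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-k_0}\leq\frac{\rho(y)}{\rho(x)}\leq C\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{\frac{k_0}{k_0+1}},\qquad x,y\in\R^n.
\end{equation}
\end{lem}

\begin{lem}[See {\cite{Kurata}, \cite[Proposition 2.16]{DZ1} and \cite[Section 2]{DT}}]
Let $h_t$ be the kernel of $e^{t\Delta}$. For all integers $j\geq0$ and all $N>0$,
\begin{align}
|\partial_t^j\cT_t(x,y)|&\leq Ct^{-j-n/2}e^{-c|x-y|^2/t}\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-N},\label{heat}\\
|\cT_t(x,y)-h_t(x-y)|&\leq C\Big(\frac{\sqrt t}{\rho(y)}\Big)^\delta t^{-n/2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-N}\quad\hbox{if }\sqrt t\leq\rho(y).\label{diff}
\end{align}
\end{lem}

\begin{lem}[See {\cite[Proposition 3.6]{MSTZ}}]
For $\beta\geq0$ and $N>0$,
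\begin{equation}\label{Poisson}
|\cP_t^\beta(x,y)|\leq\frac C{(t+|x-y|)^{n+\beta}}\Big(1+\frac{t+|x-y|}{\rho(x)}\Big)^{-N}.
\end{equation}
For $\beta=0$ the right-hand side can be multiplied by $t/(t+|x-y|)$.
\end{lem}

In particular, for all $\beta,M,N\geq0$,
\begin{equation}\label{L1}
\int_{\R^n}|\cP_t^\beta(x,y)|\Big(1+\frac{|x-y|}{\rho(x)}\Big)^Mdy\leq Ct^{-\beta}\Big(1+\frac t{\rho(x)}\Big)^{-N}.
\end{equation}
Since $1+|y|\leq C(1+|x|)(1+|x-y|/\rho(x))$, for each $f\in\cF$ there is $M$ such that
$$\int_{\R^n}|\cP_t^\beta(x,y)f(y)|\,dy\leq C_{f,N}\,t^{-n-\beta}(1+|x|)^M(1+t/\rho(x))^{-N}.$$
So Fubini's theorem extends the following spectral identities from $L^2$ to $\cF$:
\begin{equation}\label{ident}
\begin{gathered}
\cP_s^\beta\cP_t^\gamma=\cP_{s+t}^{\beta+\gamma},\qquad\partial_t\cP_t^\beta=-\cP_t^{\beta+1},\qquad\cL\cP_t^\beta=\cP_t^{\beta+2},\\
\cP_t^\beta=\frac1{\Gamma(\sigma)}\int_0^\infty\cP_{t+s}^{\beta+\sigma}\,s^{\sigma-1}\,ds.
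\end{gathered}
\end{equation}

\begin{lem}\label{Lem:repr}
Let $f\in\cF$ and let $\gamma\geq1$ be an integer. In the sense of distributions,
$$f=\lim_{t\to0}\cP_tf=\frac1{\Gamma(\gamma)}\lim_{a\to0,\,b\to\infty}\int_a^bt^\gamma\cP_t^\gamma f\,\frac{dt}t.$$
\end{lem}

\begin{proof}
The integral divided by $\Gamma(\gamma)$ equals $\sum_{j<\gamma}(a^j\cP_a^jf-b^j\cP_b^jf)/j!$. Pair it with $\phi\in C_c^\infty$ and move the operators onto $\phi$. By \eqref{Poisson} and \eqref{L1}, $|t^j\cP_t^j\phi(y)|\leq C_N(1+|y|)^{-N}$ uniformly in $t$, and $t^j\cP_t^j\phi\to0$ uniformly as $t\to\infty$. As $t\to0$ these functions converge in $L^2$, to $\phi$ if $j=0$ and to $0$ otherwise. Dominated convergence finishes the proof.
\end{proof}

\begin{rem}[Rescaling]\label{Rem:scale}
The change of variables $y\mapsto x+\lambda y$ replaces $V$ by $\lambda^2V(x+\lambda\,\cdot)$ and $\rho$ by $\lambda^{-1}\rho(x+\lambda\,\cdot)$, and acts on $\ell$ as on $\rho$. It commutes with $S$ and preserves the kernel estimates above, with the same constants. It multiplies the norms of $\Lambda_\cL^\alpha$ and $\Lambda_\rho^\alpha$ by $\lambda^\alpha$. We use it to move a given point to the origin and to make a given length equal to $1$.
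\end{rem}

We turn to the operator \eqref{S}. The function $\ell$ is $\varepsilon$-Lipschitz, and $c\varepsilon\rho\leq\ell\leq\varepsilon\rho$ by \eqref{rho}. Consequently \eqref{rho} also holds with $\ell$ in place of $\rho$, with constants independent of $\varepsilon$.

\begin{lem}\label{Lem:S}
Suppose that $\ell(0)=1$. For $P\in\PP_K$ and $j\geq0$, with constants independent of $\varepsilon$,
$$|\cL^jSP(y)|\leq C_j(1+|y|)^{K+2jk_0}\norm P_1,\qquad\norm{SP-e^\Delta P}_1\leq C\varepsilon^\delta\norm P_1.$$
Moreover, $\cP_t^{2j}SP=\cP_t\cL^jSP$ and $(-\partial_t)^j\cT_tSP=\cT_t\cL^jSP$.
\end{lem}

\begin{proof}
Put $D=1+|y-z|/\ell(y)$. By \eqref{rho} for $\ell$,
\begin{equation}\label{D}
\ell(z)\geq c\,\ell(y)D^{-k_0},\qquad1+|y-z|/\ell(z)\geq cD^{1/(k_0+1)}.
\end{equation}
The kernel of $\cL^jS$ is $(-\partial_s)^j\cT_s(y,z)$ evaluated at $s=\ell(z)^2$. By \eqref{heat} and \eqref{D} it is bounded by $C_N\ell(y)^{-n-2j}D^{-N}$ for every $N$. Since $c(1+|y|)^{-k_0}\leq\ell(y)\leq1+|y|$, we have $|P(z)|\leq C(1+|y|)^KD^K\norm P_1$, and the first estimate follows. The two identities hold with $\cT_s(\cdot,z)$ in place of $SP$. Fubini's theorem then gives them for $SP$.

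Now let $|y|<1$, so that $\ell(y)\sim1$ and $D\sim1+|z|$. By \eqref{diff} and \eqref{D},
$$|\cT_{\ell(z)^2}(y,z)-h_{\ell(z)^2}(y-z)|\leq C_N\varepsilon^\delta(1+|z|)^{-N}.$$
Inequalities \eqref{D} remain true when $\ell(z)$ is replaced by any $\lambda$ between $1$ and $\ell(z)$. For such $\lambda$ we get $|\partial_\lambda h_{\lambda^2}(y-z)|\leq C_N(1+|z|)^{-N-1}$. As $|\ell(z)-1|\leq\varepsilon|z|$, it follows that
$$|h_{\ell(z)^2}(y-z)-h_1(y-z)|\leq C_N\varepsilon(1+|z|)^{-N}.$$
Integrating both bounds against $|P|$ gives the second estimate.
\end{proof}

\section{The $\cL$-polynomials: local structure and Taylor's formula}\label{Sec:Pol}

We begin in the unit ball, with $L=-\Delta+W$. Here $0\leq W\in L^q(B_1)$ is extended by zero and satisfies, for some $\eta\leq1$,
\begin{equation}\label{W}
\int_{B(z,r)}W\leq\eta\,r^{n-2+\delta},\qquad z\in\R^n,\ r>0.
\end{equation}
The constants in the next three lemmas do not depend on $W$ or $\eta$. For a function $F$ on $B_1$ and $\mu>0$ let
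$$\langle F\rangle_\mu=\sup_{0<r\leq1}\ \sup_{y\in\R^n}\ r^{-\mu}\int_{r/2\leq|z|<r}\frac{|F(z)|}{|y-z|^{n-2}}\,dz.$$
Splitting the integral into the region $|y-z|\geq r$ and dyadic shells around $y$, we find
\begin{equation}\label{examples}
\langle|z|^\nu W\rangle_\mu\leq C\eta\quad\hbox{if }\mu\leq\nu+\delta,\qquad\langle|z|^{\nu-2}\rangle_\mu\leq C\quad\hbox{if }\mu\leq\nu.
\end{equation}

\begin{lem}\label{Lem:G}
Let $\mu>0$ be a noninteger. There is a linear operator $G_\mu$ such that, whenever $\langle F\rangle_\mu<\infty$, we have $-\Delta G_\mu F=F$ and $|G_\mu F(y)|\leq C\langle F\rangle_\mu|y|^\mu$ in $B_1$.
\end{lem}

\begin{proof}
Let $\langle F\rangle_\mu=1$ and $d=[\mu]$. Note that $F$ is integrable. For $i\geq0$ let $u_i$ be the Newtonian potential of the restriction of $F$ to $\{2^{-i-1}\leq|z|<2^{-i}\}$. Then $|u_i|\leq C2^{-i\mu}$, and $u_i$ is harmonic for $|y|<2^{-i-1}$. Its Taylor polynomial $\tau_i$ of degree $d$ at the origin is harmonic, and the interior estimates give
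$$|u_i(y)-\tau_i(y)|\leq C2^{-i\mu}\min\big\{(2^i|y|)^{d+1},(2^i|y|)^d\big\}.$$
Since $d<\mu<d+1$, the series $G_\mu F=\sum_i(u_i-\tau_i)$ converges uniformly in $B_1$ and is bounded by $C|y|^\mu$.
\end{proof}

\begin{lem}\label{Lem:E}
If $\eta$ is small enough, depending on $n$, $\delta$ and $k$, there is a linear map $\cE$ from $\PP_k$ to the bounded continuous functions on $B_1$ such that
\begin{equation}\label{E}
L\cE P=-\cE\Delta P,\qquad|\cE H(y)-H(y)|\leq\kappa\norm H_1|y|^{d+\delta}\quad(H\in\HH_d,\ d\leq k),
\end{equation}
with $\kappa=C\eta\leq1$.
\end{lem}

\begin{proof}
We define $\cE$ on $\HH_d$ by induction on $d$. Put $\cE H=H+w$, where
$$w=G_{d+\delta}\big(\Delta H-\cE\Delta H-WH-Ww\big).$$
Here $\Delta H-\cE\Delta H$ vanishes if $d<2$, and is bounded by $C\eta\norm H_1|y|^{d-2+\delta}$ otherwise. Consider the norm $\sup|y|^{-d-\delta}|w(y)|$. By \eqref{examples} and Lemma \ref{Lem:G}, the operator $w\mapsto G_{d+\delta}(Ww)$ has norm at most $C\eta$, and the remaining terms have norm at most $C\eta\norm H_1$. For small $\eta$ there is thus a unique solution $w$. It is linear in $H$ and has norm at most $C\eta\norm H_1$. Applying $-\Delta$ to the equation gives $L\cE H=-\cE\Delta H$.
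\end{proof}

\begin{lem}\label{Lem:Taylor}
Assume \eqref{W}, and let $\cE$ be any linear map that satisfies \eqref{E} with $\kappa\leq1$. Let $0<\mu<k+1$ be a noninteger, and suppose that $|L^jg|\leq1$ in $B_1$ for $0\leq j\leq[\mu/2]+1$. Then there is a polynomial $P$ of degree less than $\mu$ such that
$$\norm P_1\leq C,\qquad|g(y)-\cE P(y)|\leq C|y|^\mu\quad\hbox{in }B_1.$$
It is the only polynomial of degree less than $\mu$ with $g-\cE P=O(|y|^\mu)$.
\end{lem}

\begin{proof}
If $P_{(d)}$ is the lowest nonzero part of $P$, then $\cE P=P_{(d)}+O(|y|^{d+\delta})$. This proves uniqueness.

For existence we use induction on $[\mu/2]$. If $\mu<2$, put $g_0=g$. If $\mu>2$, the induction hypothesis gives $Q$ of degree less than $\mu-2$ with $\norm Q_1\leq C$ and $|Lg-\cE Q|\leq C|y|^{\mu-2}$. Choose $P_0$ of degree less than $\mu$ with $-\Delta P_0=Q$ and $\norm{P_0}_1\leq C$, and put $g_0=g-\cE P_0$. In both cases
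$$|g_0|\leq C,\qquad|Lg_0|\leq C|y|^{\mu-2}.$$

Take $0=\nu_0<\nu_1<\dots<\nu_I=\mu$ with $\nu_{i+1}-\nu_i\leq\delta$ and $\nu_i\notin\mathbb Z$ for $i\geq1$. Suppose that $Lg_i=Lg_0$ and $|g_i|\leq C|y|^{\nu_i}$. Then $F=-\Delta g_i=Lg_0-Wg_i$ has $\langle F\rangle_{\nu_{i+1}}\leq C$, by \eqref{examples}. So $u=g_i-G_{\nu_{i+1}}F$ is harmonic in $B_1$, and $|u|\leq C|y|^{\nu_i}$. Let $H$ be the Taylor polynomial of $u$ of degree $[\nu_{i+1}]$. It is harmonic, $\norm H_1\leq C$, and $|u-H|\leq C|y|^{\nu_{i+1}}$ in $B_1$. Moreover, $H$ is either zero or homogeneous of a degree $d\in[\nu_i,\nu_{i+1})$, in which case $d+\delta\geq\nu_{i+1}$. By \eqref{E}, the function $g_{i+1}=g_i-\cE H$ satisfies $Lg_{i+1}=Lg_0$ and $|g_{i+1}|\leq C|y|^{\nu_{i+1}}$. After $I$ steps we reach the conclusion.
\end{proof}

The range of $\cE$ depends on the center of the ball. The point of the next result is that the single space $\Pi_k$ serves for all centers.

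\begin{prop}\label{Prop}
Let $\varepsilon$ be small enough. Then $S$ is injective on $\PP_K$, and there is $c_0\in(0,1)$ such that the following holds with $R=R(x)=c_0\ell(x)$. For every $x\in\R^n$ and $k\leq K$ there is a linear isomorphism $E_x^k:\PP_k\to\Pi_k$ with these properties.
\begin{enumerate}[(a)]
\item $|E_x^kP(x+y)-P(y)|\leq\frac12(r/R)^\delta\norm P_r$ for $|y|<r\leq R$. In particular, $\sup_{B(x,r)}|E_x^kP|\sim\norm P_r$.
\item $|\cL^jE_x^kP(x+y)|\leq C_jR^{-2j}(1+|y|/R)^{K+2jk_0}\norm P_R$ for all $y\in\R^n$ and $j\geq0$.
\item Let $k<\mu<k+1$ and $0<t\leq R$. If $|\cL^jg|\leq t^{-2j}$ in $B(x,t)$ for $0\leq j\leq k+1$, then there is $p\in\Pi_k$ with $|(g-p)(x+y)|\leq C_\mu(|y|/t)^\mu$ for $|y|<t$.
\item For $P\in\PP_k$ let $\pi_k(SP)$ be the constant tensor $\nabla^kP$. For $p\in\Pi_k$, $r\leq R$ and $H\in\HH_k$,
$$|\pi_kp|\leq Cr^{-k}\sup_{B(x,r)}|p|,\qquad|\pi_kE_x^kH-\nabla^kH|\leq\tfrac12|\nabla^kH|.$$
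\end{enumerate}
\end{prop}

\begin{proof}
Rescale so that $x=0$ and $\ell(0)=1$. In $B_2$ we have $\rho\geq\ell/\varepsilon\geq1/(2\varepsilon)$. By Lemma \ref{Lem:rho}, $W=V\chi_{B_1}$ satisfies \eqref{W} with $\eta=C\varepsilon^\delta$. So Lemma \ref{Lem:E} provides a map $\cE$ when $\varepsilon$ is small. By Lemmas \ref{Lem:S} and \ref{Lem:Taylor}, for each $P\in\PP_k$ there is $JP\in\PP_k$ with $\norm{JP}_1\leq C\norm P_1$ and
\begin{equation}\label{J}
|SP(y)-\cE JP(y)|\leq C_\mu\norm P_1|y|^\mu,\qquad y\in B_1,\ k<\mu<k+1.
\end{equation}
By uniqueness, $J$ is linear and does not depend on $\mu$. The constants do not depend on $\varepsilon$.

We show that $J$ is close to $e^\Delta$, which is an automorphism of $\PP_k$. Combine \eqref{E}, \eqref{J} with $\mu=k+\delta$, and Lemma \ref{Lem:S}. For $0<r\leq1$ we obtain
$$\norm{JP-e^\Delta P}_1\leq Cr^{-k}\norm{JP-e^\Delta P}_r\leq C(\varepsilon^\delta r^{-k}+r^\delta)\norm P_1.$$
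Choose first $r$ and then $\varepsilon$ small. Then, for all $k\leq K$, the map $J$ is invertible and $J^{-1}$ is as close to $e^{-\Delta}$ as we please. Define $E=E_0^k=SJ^{-1}$. By \eqref{J},
\begin{equation}\label{EE}
|EP(y)-\cE P(y)|\leq C_\mu\norm P_1|y|^\mu,\qquad y\in B_1,\ k<\mu<k+1.
\end{equation}
From this, \eqref{E} and \eqref{poly} we get $\norm{EP-P}_r\leq C_1r^\delta\norm P_r$ for $r\leq1$. Taking $C_1c_0^\delta\leq1/2$ gives (a), and hence the injectivity of $E$ and $S$. Part (b) follows from Lemma \ref{Lem:S}. Since $\pi_kEP=\nabla^kJ^{-1}P$, the first inequality in (d) follows from (a) and \eqref{poly}. The second one holds because $\nabla^ke^{-\Delta}H=\nabla^kH$.

For (c), observe that $t^2W(t\,\cdot)\chi_{B_1}$ and the map $Q\mapsto\cE[Q(\cdot/t)](t\,\cdot)$ again satisfy \eqref{W} and \eqref{E}. Apply Lemma \ref{Lem:Taylor} with these data to $g(t\,\cdot)$. We get $P\in\PP_k$ with $\norm P_t\leq C$ and $|g-\cE P|\leq C(|y|/t)^\mu$ in $B_t$. As $\norm P_1\leq Ct^{-k}\leq Ct^{-\mu}$, estimate \eqref{EE} shows that $p=EP$ has the required property.
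\end{proof}

From now on $\varepsilon$ is fixed. Thus $R\sim\rho$, and $R$ is $\frac14$-Lipschitz. If $r\geq R(x)$, then $\sup_{B(x,r)}|f|\leq C[f]_{M^\alpha}r^\alpha$ by \eqref{rho}. So only the radii $r\leq R(x)$ matter in Definition \ref{def}.

\section{Proofs of Theorems \ref{Thm:Char}, \ref{Thm:Der} and \ref{Thm:Sharp}}\label{Sec:Proofs}

For Theorem \ref{Thm:Char} we show that (i) implies (ii) and (iv), that each of (iii) and (iv) implies (ii), and that (ii) implies (i). The implication (ii)$\Rightarrow$(iii) is a direct integration. We write $k=[\alpha]$.

\subsection{Proof of Theorem \ref{Thm:Char}: (i)$\Longrightarrow$(ii), (iv)}

Let $\norm f_{\Lambda_\cL^\alpha}=1$. Fix $x$ and let $R=R(x)$. For $t\geq R$, Lemma \ref{Lem:size}(i) gives $t^\beta|\cP_t^\beta f(x)|\leq Ct^\alpha$. So let $t<R$.

For each $r\leq R$ choose $P_r\in\PP_k$ with $|f-E_x^kP_r|\leq r^\alpha$ in $B(x,r)$. By Proposition \ref{Prop}(a),
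\begin{equation}\label{tele}
\norm{P_R}_R\leq CR^\alpha,\qquad\norm{P_r-P_{r'}}_r\leq Cr^\alpha\quad(r\leq r'\leq2r,\ r'\leq R).
\end{equation}
Sum over the dyadic radii between $t$ and $r$, using \eqref{poly} and $k\leq\alpha$. This gives $\norm{P_t-P_r}_r\leq Cr^\alpha\log(2r/t)$ for $t\leq r\leq R$. In particular, $\norm{P_t}_R\leq CR^\alpha\log(2R/t)$.

Put $p=E_x^kP_t$ and $\varrho=t+|x-y|$. We use Proposition \ref{Prop}(a) inside $B(x,R)$, and Proposition \ref{Prop}(b) and $|f|\leq\rho^\alpha$ outside. For some $M$ we get
$$|f(y)-p(y)|\leq C\varrho^\alpha\log(2\varrho/t)\,(1+\varrho/R)^M,\qquad y\in\R^n.$$
Since $\beta>\alpha$, estimate \eqref{Poisson} yields
$$|\cP_t^\beta(f-p)(x)|\leq C\int_{\R^n}\varrho^{\alpha-\beta-n}\log(2\varrho/t)\,dy=Ct^{\alpha-\beta}.$$
Next take an integer $i>\beta/2$. By Lemma \ref{Lem:S}, $\cP_s^{2i}p=\cP_s\cL^ip$. So Proposition \ref{Prop}(b) and \eqref{L1} give $|\cP_s^{2i}p(x)|\leq C(R+s)^{-2i}\norm{P_t}_R$. By \eqref{ident},
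$$|\cP_t^\beta p(x)|\leq C\norm{P_t}_R\int_0^\infty\frac{s^{2i-\beta-1}}{(R+s)^{2i}}\,ds\leq CR^{\alpha-\beta}\log(2R/t)\leq Ct^{\alpha-\beta}.$$
This proves (ii).

By \eqref{heat}, the kernel of $\cL^j\cT_{t^2}$ satisfies \eqref{Poisson} with $\beta=2j$. Also $|\cT_{t^2}\cL^jp(x)|\leq CR^{-2j}\norm{P_t}_R$ for $t<R$. Hence the same argument proves (iv).

\subsection{Proof of Theorem \ref{Thm:Char}: (iii)$\Longrightarrow$(ii) and (iv)$\Longrightarrow$(ii)}

Assume (iii). Average the identity $\cP_{2t}^\beta f=\cP_{2t-s}\cP_s^\beta f$ over $t/2<s<t$. Cover $\R^n$ by the balls $B^\nu=B(x+t\nu/\sqrt n,t)$, $\nu\in\mathbb Z^n$. The bound for the Poisson kernel and the Cauchy--Schwarz inequality give
$$t^\beta|\cP_{2t}^\beta f(x)|\leq C\sum_\nu\frac{(1+|\nu|)^{-n-1}}{|B^\nu|}\int_{t/2}^t\int_{B^\nu}|s^\beta\cP_s^\beta f(y)|\,\frac{dy\,ds}s\leq Cc_2t^\alpha.$$

Assume (iv). By the subordination formula,
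$$|\cP_t^{2j}f|\leq\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/(4u)}|\partial_u^j\cT_uf|\,\frac{du}{u^{3/2}}\leq Cc_3t^{\alpha-2j}.$$
This is (ii) for $\beta=2j$. That is enough, because we now show that (ii) for any one $\beta>\alpha$ implies (i).

\subsection{Proof of Theorem \ref{Thm:Char}: (ii)$\Longrightarrow$(i)}

Let $c_1=1$. Take an integer $\gamma>\beta$ and put $g_t=t^\gamma\cP_t^\gamma f/\Gamma(\gamma)$. By \eqref{ident} and Lemma \ref{Lem:size}(ii),
$$|\cL^ig_t(y)|\leq C_{i,N}\,t^{\alpha-2i}(1+t/\rho(y))^{-N},\qquad i\geq0.$$
Hence $\int_0^\infty g_t\,dt/t$ converges locally uniformly to a continuous function bounded by $C\rho^\alpha$. By Lemma \ref{Lem:repr} this function equals $f$ almost everywhere, and we identify the two.

Fix $x$, $r\leq R=R(x)$ and $\alpha<\mu<k+1$. Consider the seminorm $\omega(g)=\inf_{p\in\Pi_k}\sup_{B(x,r)}|g-p|$. For $t\leq r$ we take $p=0$. For $t>r$ we apply Proposition \ref{Prop}(c) in the ball of radius $\min\{t,R\}$. We obtain
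$$\omega(g_t)\leq C\begin{cases}t^\alpha,&t\leq r,\\ t^\alpha(r/t)^\mu,&r<t\leq R,\\ R^\alpha(r/R)^\mu R/t,&t>R.\end{cases}$$
Therefore $\omega(f)\leq\int_0^\infty\omega(g_t)\,dt/t\leq Cr^\alpha$. The proof of Theorem \ref{Thm:Char} is complete.\qed

\subsection{Proof of Theorem \ref{Thm:Der}}

Here (a)--(d) refer to Proposition \ref{Prop}. The gradient of a tensor carries its new index in the first place. Let $\mathbb S_j=\nabla^j\HH_j$ be the space of symmetric tensors of order $j$.

\smallskip\noindent\textbf{Step 1. The matrices.}
Define $U_j(x)$ on $\mathbb S_j$ by $U_j(x)\nabla^jH=\pi_jE_x^jH$, and let it be the identity on $\mathbb S_j^\perp$. It preserves $\mathbb S_j$, and $\norm{U_j(x)-I}\leq1/2$ by (d). Put
$$A_0=U_0,\qquad A_j=U_j(I\otimes U_{j-1})^{-1}.$$
Then $\norm{A_j^{\pm1}}\leq3$.

To check H\"older continuity, rescale so that $R(x)=1$. Let $z=x+h$ with $r=|h|\leq1/4$, and let $H\in\HH_j$ with $\norm H_1=1$. Write $E_z^jH=E_x^jQ$. Using (a) at $z$ and at $x$ we get first $\norm Q_r\leq Cr^j$, and then $\norm{Q-H(\cdot-h)}_r\leq Cr^{j+\delta}$. By \eqref{poly}, $\norm{Q-H}_1\leq Cr^\delta$. So (d) gives
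$$|(U_j(z)-U_j(x))\nabla^jH|=|\pi_jE_x^j(Q-H)|\leq Cr^\delta.$$

\smallskip\noindent\textbf{Step 2. Expansions give derivatives.}
Let $f$ be continuous. Suppose that for each $x$ there is $p_x\in\Pi_k$ with
\begin{equation}\label{jet}
|f(y)-p_x(y)|\leq C_x|y-x|^{k+\theta}\quad\hbox{in }B(x,R(x)),
\end{equation}
where $C_x$ is locally bounded. If $r=|x-z|\leq R(x)/4$, then (d) gives
\begin{equation}\label{holder}
|\pi_kp_x-\pi_kp_z|\leq Cr^{-k}\sup_{B(x,r)}|p_x-p_z|\leq C(C_x+C_z)r^\theta.
\end{equation}
We claim that $D_0f,\dots,D_{k-1}f$ are $C^1$ and that $D_kf(x)=\pi_kp_x$.

For $k=0$ we have $p_x=f(x)E_x^01$, and the claim is clear. Let $k\geq1$. By (a), (b) and (c) there is $p_x'\in\Pi_{k-1}$ with $p_x-p_x'=O(|y-x|^{k-1+\theta})$ in $B(x,R(x))$, locally uniformly in $x$. By induction, $D_0f,\dots,D_{k-2}f$ are $C^1$ and $D_{k-1}f(x)=\pi_{k-1}p_x'$. By (a) and \eqref{poly}, $p_x-p_x'=E_x^kH_x$ with $H_x\in\HH_k$. Since $\pi_k$ vanishes on $\Pi_{k-1}$,
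$$\nabla^kH_x=U_k(x)^{-1}\pi_kp_x.$$
In particular, $H_x$ is continuous in $x$.

Let $z=x+h$ with $r=|h|\to0$. Uniformly for $|y|<r$,
$$f(x+y)=p_x'(x+y)+H_x(y)+o(r^k)=p_z'(x+y)+H_x(y-h)+o(r^k).$$
Write $p_z'-p_x'=E_x^{k-1}Q$. By (a) we get first $\norm Q_r=O(r^k)$, and then $\norm{Q-H_x+H_x(\cdot-h)}_r=o(r^k)$. The last polynomial has degree at most $k-1$, so \eqref{poly} gives $\norm{Q-h\cdot\nabla H_x}_1=o(r)$. Hence
$$D_{k-1}f(z)-D_{k-1}f(x)=\pi_{k-1}E_x^{k-1}Q=U_{k-1}(x)\nabla^{k-1}(h\cdot\nabla H_x)+o(r).$$
This says that $\nabla D_{k-1}f(x)=(I\otimes U_{k-1}(x))\nabla^kH_x=A_k(x)^{-1}\pi_kp_x$, which is continuous. The claim follows.

In particular, if $P\in\PP_j$, then $D_jSP$ is the constant $\nabla^jP$, and $D_iSP=0$ for $j<i\leq K$.

\smallskip\noindent\textbf{Step 3. Necessity.}
Let $\alpha=k+\theta$ and $\norm f_{\Lambda_\cL^\alpha}=1$. Since $\alpha>k$, \eqref{tele} and \eqref{poly} show that $P_r$ converges as $r\to0$ to some $P$ with $\norm{P-P_r}_r\leq Cr^\alpha$. So $p_x=E_x^kP$ satisfies \eqref{jet} with $C_x\leq C$. Step 2 and \eqref{holder} give the H\"older estimate for $D_kf$ when $|x-z|\leq R(x)/4$. Otherwise $R(x)+R(z)\leq C|x-z|$, and it suffices to note that $|D_kf|\leq CR^\theta$ by (d).

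\smallskip\noindent\textbf{Step 4. Sufficiency.}
We first show that $D_jf(x)\in\mathbb S_j$ whenever $D_0f,\dots,D_{j-1}f$ are $C^1$. This is trivial for $j\leq1$. Let $j\geq2$ and assume it for all lower orders. For $i=j-1,\dots,0$ in turn, subtract from $f$ a function $SH_i$, $H_i\in\HH_i$, chosen so that the derivative $D_i$ of the result vanishes at $x$. By the end of Step 2 this is possible, and it does not change the derivatives of order greater than $i$. So we may assume that $D_if(x)=0$ for $i<j$. The tensor
$$T=U_j(x)^{-1}D_jf(x)=(I\otimes U_{j-1}(x))^{-1}\nabla D_{j-1}f(x)$$
is symmetric in its last $j-1$ indices. Since $A_{j-1}$ is continuous and $D_{j-1}f(x)=0$, the function $\nabla D_{j-2}f=A_{j-1}^{-1}D_{j-1}f$ is differentiable at $x$. Its gradient there is $(I\otimes I\otimes U_{j-2}(x))T$. A second differential is symmetric wherever it exists, so $T$ is also symmetric in its first two indices. Thus $T$ and $D_jf(x)$ belong to $\mathbb S_j$.

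Now suppose that $D_kf$ is H\"older continuous of order $\theta$ with constant $1$. Given $x$, the same subtractions produce $p\in\Pi_k$ with $D_j(f-p)(x)=0$ for all $j\leq k$. As $D_kp$ is constant, $|D_k(f-p)(y)|\leq|y-x|^\theta$. We have $|\nabla D_{j-1}(f-p)|\leq3|D_j(f-p)|$. Integrating $k$ times along segments from $x$ gives $|f(y)-p(y)|\leq C|y-x|^{k+\theta}$ for all $y$.\qed

\subsection{Proof of Theorem \ref{Thm:Sharp}}

We need two lemmas. The first one is a quantitative count of dimensions, which turns an inclusion into an equality. Let $k=[\alpha]$. Call a linear map $E$ from $\PP_k$ to the bounded functions on $B_1$ \emph{admissible} if $\norm{EP-P}_r\leq\frac12r^\delta\norm P_r$ for $0<r\leq1$. Put
$$N_E(g)=\norm g_1+\sup_{0<r\leq1}r^{-\alpha}\inf_{P\in\PP_k}\norm{g-EP}_r.$$

\begin{lem}\label{Lem:compare}
Let $E,E'$ be admissible, with $N_{E'}(EP)\leq C_0\norm P_1$ for all $P\in\PP_k$. Then $N_E\sim N_{E'}$, with constants that depend only on $n,\alpha,\delta$ and $C_0$.
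\end{lem}

\begin{proof}
Let $\PP_{<\alpha}$ be the space of polynomials of degree less than $\alpha$. Set $\HH_\alpha=\{0\}$ if $\alpha$ is not an integer, and
$$N_0(g)=\norm g_1+\sup_{0<r\leq1}r^{-\alpha}\inf_{H\in\HH_\alpha}\norm{g-H}_r.$$
We claim that, for every admissible $E$,
\begin{equation}\label{split}
N_E(g)\sim\inf_{Q\in\PP_{<\alpha}}\big(\norm Q_1+N_0(g-EQ)\big).
\end{equation}

Suppose that $N_0(g)\leq1$, and let $H_r$ be the minimizers. Comparing dyadic radii we get $\norm{H_r}_1\leq C\log(2/r)$. Hence
\begin{equation}\label{flat}
\norm g_r\leq Cr^\alpha\log(2/r),\qquad\norm{EH_r-H_r}_r\leq Cr^\alpha,
\end{equation}
and so $N_E(g)\leq C$. This gives one inequality in \eqref{split}.

Conversely, let $N_E(g)\leq1$, with minimizers $P_r$. As in \eqref{tele}, $\norm{P_1}_1\leq C$ and $\norm{(P_r-P_{r'})_{(d)}}_1\leq Cr^{\alpha-d}$ for $r\leq r'\leq2r$. So the parts of degree $d<\alpha$ converge as $r\to0$, with error at most $Cr^{\alpha-d}$. Let $Q$ be the sum of the limits; then $\norm Q_1\leq C$. The remaining part $H_r\in\HH_\alpha$ of $P_r$ has $\norm{H_r}_1\leq C\log(2/r)$, so it satisfies the second bound in \eqref{flat}. Therefore $\norm{g-EQ-H_r}_r\leq Cr^\alpha$, and \eqref{split} is proved.

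Apply \eqref{split} for $E'$ to the functions $EQ$, with $Q$ a monomial. We obtain a linear map $T$ of $\PP_{<\alpha}$ such that
$$\norm{TQ}_1+N_0(EQ-E'TQ)\leq C\norm Q_1.$$
If $Q\in\HH_d$ with $d<\alpha$, then $\norm{EQ-E'TQ}_r=o(r^d)$ by \eqref{flat}. Admissibility gives first $\norm{TQ}_r=O(r^d)$, and then $\norm{TQ-Q}_r=o(r^d)$. Thus $I-T$ raises the order of vanishing at the origin, and $T^{-1}=\sum_{i\leq k}(I-T)^i$ has norm at most $C$. It follows that
$$\norm Q_1+N_0(g-EQ)\sim\norm{TQ}_1+N_0(g-E'TQ).$$
Now take the infimum over $Q$.
\end{proof}

For the second lemma we use the following standard facts, see \cite[Chapter 2]{BCD} and \cite{Triebel}. Each comes with the corresponding estimate.
\begin{itemize}
\item For $s>0$, $\cC^s$ consists of the bounded continuous $g$ with $\Delta_h^{[s]+1}g=O(|h|^s)$. If $g\in\cC^s_\loc$ and $g\geq c>0$, then $1/g\in\cC^s_\loc$.
\item A bounded function $g$ is in $\cC^s_\loc$ if and only if $\Delta g\in\cC^{s-2}_\loc$.
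\item If $s>|s'|$, multiplication by a function in $\cC^s$ preserves $\cC^{s'}$.
\item For $s<0$, $\norm v_{\cC^s}\sim\sup_{0<t\leq1}t^{-s/2}\norm{e^{t\Delta}v}_{L^\infty}$. So $|w|\leq v\in\cC^s$ implies $w\in\cC^s$. For $v\geq0$ the norm is comparable to $\sup_{z,\,r\leq1}r^{-n-s}\int_{B(z,r)}v$, which explains \eqref{Morrey}.
\end{itemize}
We say that $g$ is \emph{$\cL$-smooth} in a ball $\Omega$ if $\cL^jg$ is bounded in $\Omega$ for every $j\geq0$.

\begin{lem}\label{Lem:elliptic}
Let $s>0$.
\begin{enumerate}[(i)]
\item If $V\in\cC^{s-2}_\loc(\Omega)$, then every $\cL$-smooth function is in $\cC^s_\loc(\Omega)$.
\item If some $\cL$-smooth $g\geq c>0$ is in $\cC^s_\loc(\Omega)$, then $V\in\cC_\loc^{s-2}(\Omega)$.
\end{enumerate}
The bounds in the conclusions depend only on those in the hypotheses.
\end{lem}

\begin{proof}
We use the identity $Vg=\Delta g+\cL g$ and induction on $[s]$.

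(i) If $s<2$, then $Vg\in\cC^{s-2}_\loc$ because $|Vg|\leq CV$, and $\cL g$ is bounded. If $s\geq2$, then $g,\cL g\in\cC^{s-1}_\loc$ by induction, and $Vg\in\cC_\loc^{s-2}$ by the multiplication property. In both cases $\Delta g\in\cC_\loc^{s-2}$.

(ii) If $s<2$, then $0\leq cV\leq Vg\in\cC_\loc^{s-2}$. If $s\geq2$, then $V\in\cC_\loc^{s-3}$ by induction, and $\cL g\in\cC_\loc^{s-1}$ by (i). Hence $V=g^{-1}(\Delta g+\cL g)\in\cC_\loc^{s-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}]
Put $f_x(y)=f(x+R(x)y)$ and $\widetilde E_xP=\big(E_x^k[P(\cdot/R(x))]\big)_x$. The maps $\widetilde E_x$ and the identity $I$ are admissible, and
$$\norm f_{\Lambda_\cL^\alpha}\sim\sup_xR(x)^{-\alpha}N_{\widetilde E_x}(f_x),\qquad\norm f_{\Lambda_\rho^\alpha}\sim\sup_xR(x)^{-\alpha}N_I(f_x).$$
By Lemma \ref{Lem:compare}, statement (2) follows from either of the estimates
\begin{equation}\label{tests}
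\sup_xN_I(\widetilde E_xP)\leq C\norm P_1,\qquad\sup_xN_{\widetilde E_x}(P)\leq C\norm P_1.
\end{equation}

For the rest of the proof we rescale at each point $x$, so that $x=0$ and $R(0)=1$. All bounds will be uniform in the original point. By Remark \ref{Rem:scale}, the constants in (2)--(6) do not change. We have $\rho\sim1$ in $B_4$, so $\norm\phi_{\Lambda^s_\rho}\leq C_{\phi,s}$ for every $\phi\in C_c^\infty(B_3)$ and $s>0$. By \eqref{rho} and a partition of unity, $(V_s)$ means that the rescaled potentials are bounded in $\cC^{s-2}_\loc(B_r)$ for one, or equivalently for every, $r>0$.

\smallskip\noindent\textbf{Step 1. (1) implies the other statements.}
By Proposition \ref{Prop}(b), $\widetilde E_xP$ is $\cL$-smooth in $B_2$. Lemma \ref{Lem:elliptic}(i) gives the first estimate in \eqref{tests}, and so (2) and (3). Since $(V_\alpha)$ implies $(V_{\alpha-\sigma})$, statements (4), (5) and (6) follow from Theorem \ref{Thm:Op}.

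\smallskip\noindent\textbf{Step 2. Each of $\Lambda_\cL^\alpha\hookrightarrow\Lambda_\rho^\alpha$, (4) and (6) implies (1).}
Fix a nonzero smooth $\psi\geq0$ supported in $\{2<|y|<3\}$. In $B_3$ we have $\rho\geq1/(4\varepsilon)$. Since $\varepsilon$ is small, \eqref{diff} gives $\cT_t(y,z)\geq c$ for $y,z\in B_3$ and $1\leq t\leq2$. By subordination, $\cP_s\psi\geq c$ in $B_1$ for $1\leq s\leq2$. Hence
$$g_1=\cP_1\psi\qquad\hbox{and}\qquad g_2=\cL^{-\sigma/2}\psi$$
are bounded below by a positive constant in $B_1$. They are $\cL$-smooth there, because \eqref{Poisson} gives $|\cP_s^{2j}\psi|\leq C_{j,N}(1+s)^{-N}$ in $B_1$. By Lemma \ref{Lem:elliptic}(ii), it is enough to bound one of them in $\Lambda_\rho^\alpha$.

Under (4), $g_2$ is bounded in $\Lambda_\rho^\alpha$. Under (6), so is $g_1$, since $g_1=m(\cL)\psi$ for $a=\chi_{(1,\infty)}$. Finally, for $\beta>\alpha$ we have $t^\beta|\cP_t^\beta g_1|\leq Ct^\beta(1+t)^{-\beta}\leq Ct^\alpha$. So $g_1$ is bounded in $\Lambda_\cL^\alpha$, and the embedding bounds it in $\Lambda_\rho^\alpha$. In particular, (2) implies (1).

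\smallskip\noindent\textbf{Step 3. The embedding $\Lambda_\rho^\alpha\hookrightarrow\Lambda_\cL^\alpha$ implies (1).}
It gives
\begin{equation}\label{bumps}
\norm\phi_{\Lambda_\cL^\alpha}\leq C_\phi\quad\hbox{for every }\phi\in C_c^\infty(B_3).
\end{equation}
Take for $\phi$ the monomials multiplied by a cutoff equal to $1$ in $B_1$. We get the second estimate in \eqref{tests}. Thus \eqref{bumps} implies (2), and hence (1).

\smallskip\noindent\textbf{Step 4. (5) implies (1).}
Suppose that $(V_s)$ holds for some $0<s\leq\alpha-\sigma$. By Lemma \ref{Lem:rho} this is so for small $s$. Let $\phi\in C_c^\infty(B_3)$ and $u=\cL^{\sigma/2}\phi$. By (5), $\norm u_{\Lambda_\rho^{\alpha-\sigma}}\leq C_\phi$, and so $u$ is bounded in $B_4$. By \eqref{shift}, $\cP_tu=\cP_t^\sigma\phi$. Use \eqref{Poisson} outside $B_4$ and let $t\to0$. We obtain $|u(y)|\leq C_{\phi,N}(1+|y|)^{-N}$ for all $y$ and $N$. Hence $[u]_{M^s}\leq C_\phi$ by \eqref{rho}, and $u$ is bounded in $\cC^{\alpha-\sigma}\subset\cC^s$. By Theorem \ref{Thm:Op}(a) and Step 1,
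$$\norm\phi_{\Lambda_\cL^{s+\sigma}}\leq C\norm u_{\Lambda_\cL^s}\leq C\norm u_{\Lambda_\rho^s}\leq C_\phi.$$
This is \eqref{bumps} with exponent $s+\sigma$, so $(V_{s+\sigma})$ holds by Step 3. Replace $s$ by $\min\{s+\sigma,\alpha-\sigma\}$ and repeat. After finitely many steps we reach $(V_\alpha)$.
\end{proof}

\end{document}
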